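\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Sol}{\mathrm{Sol}}

\begin{document}

\title{A short proof of Ohkubo's theorem on logarithmic growth Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
S.~Ohkubo showed that a $\nabla$-module of rank~$2$ over $\Q_p[[X]]_0$ can have special log-growth slopes $\{0,\alpha\}$ and generic log-growth slopes $\{0,\beta\}$ for any $0<\alpha<\beta\le 1$. We give a simpler proof, based on a power series whose $n$-th coefficient has size about $\min\{n^{\alpha},|n|_p^{-\beta}\}$. Its special log-growth can be read off from the definition, and its generic log-growth follows from one inequality and one limit.
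\end{abstract}

\section{Introduction}

Let
\[
Dy=y^{(\mu)}+f_{\mu-1}y^{(\mu-1)}+\dots+f_0y=0
\]
be a differential equation with bounded analytic coefficients on the $p$-adic open unit disc, all of whose formal solutions converge on that disc. By a theorem of B.~Dwork \cite{Dwo}, the $n$-th Taylor coefficient of a solution has absolute value $O(n^{\mu-1})$. The rates of logarithmic growth (log-growth) that actually occur are recorded by the special log-growth Newton polygon. Expanding the equation around a generic point $t$ gives a second polygon, the generic one.

Dwork expected that, in the presence of a Frobenius structure, both polygons would be governed by Frobenius slopes. B.~Chiarellotto and N.~Tsuzuki turned this into a precise conjecture, which they settled in rank at most $2$ and at the generic point \cite{CT,CT2}; the general case is due to S.~Ohkubo \cite{Ohk2}. Dwork also predicted that the special polygon lies on or above the generic one. Y.~Andr\'e established this, with no Frobenius hypothesis, for polygons normalized to end at $(\mu,0)$ (\cite[Theorem~4.1.1]{And}), and he raised the following question.

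\begin{que}
Do the special and generic log-growth Newton polygons always have the same left endpoint?
\end{que}

Ohkubo \cite{Ohk} showed that they do not, by proving Theorem~\ref{thm:main} below. His proof, the only earlier one known to us, integrates a lacunary series with exponents $p^r(p^{\lfloor\delta r\rfloor+1}+1)-1$, where $\delta$ is tuned to the desired slopes. It obtains the special log-growth from two estimates involving $\delta$, the generic lower bound from a congruence for binomial coefficients modulo $p$, and the generic upper bound by dividing the exponents into two classes.

This note proves the same theorem with a different series, which needs no tuning, no congruence and no division into cases. For a series $\sum c_nX^n$, special log-growth $\alpha$ means $|c_n|_p=O(n^{\alpha})$, while generic log-growth $\beta\le 1$ turns out to follow from $|c_n|_p=O(|n|_p^{-\beta})$. We take every $c_n$ as large as the two bounds allow. The first bound is attained at the powers of $p$. The second is attained when $n$ tends to a fixed positive integer in $\Q_p$ and to infinity in $\R$.

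From the earlier work we keep the triangular shape of the module, which goes back to \cite[Example~5.3]{CT}, and Ohkubo's reduction to the growth of two primitives. The use of exponents much larger than their $p$-part, and the identity $\frac1n\binom nm=\frac1m\binom{n-1}{m-1}$, also appear in \cite{Ohk}. The new points are the choice (\ref{eq:c}) of the coefficients and Lemma~\ref{lem:b}, which finds the size of every coefficient at the generic point. The proof uses nothing from the literature beyond definitions.

\section{Construction of the $\nabla$-module}

Our conventions are those of \cite[\S\S~3.3, 3.4]{And} and \cite{Ohk}.

\begin{notation}
Fix a prime $p$, and write $|\cdot|$ for the $p$-adic absolute value with $|p|=p^{-1}$. For an integer $n\ge 1$,
\begin{equation}\label{eq:n}
|n|^{-1}\le n,\quad\text{with equality if $n$ is a power of $p$.}
\end{equation}
For a complete valued extension $K$ of $\Q_p$, let $K[[Z]]_0$ be the ring of power series with bounded coefficients. A $\nabla$-module over it is a finite free module with a connection, and $\nabla$ denotes the action of $d/dZ$. A series $\sum a_nZ^n\in K[[Z]]$ is \emph{of log-growth} $\lambda\ge 0$ if $|a_n|=O(n^{\lambda})$, and \emph{exactly} of log-growth $\lambda$ if $\lambda$ is the least such number.

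Let $\E=\Q_p\{\{t\}\}$ be the field obtained by completing $\Z_p[[t]][t^{-1}]$ $p$-adically and inverting $p$. Its absolute value is the Gauss norm $|\sum a_it^i|=\sup_i|a_i|$. For a $\nabla$-module $M$ over $\Q_p[[X]]_0$, let $M_{\bar t}$ be its base change along the Taylor expansion
\[
\tau:\Q_p[[X]]_0\to\E[[X-t]]_0,\qquad g\mapsto\sum_{m\ge 0}\frac{g^{(m)}(t)}{m!}(X-t)^m.
\]
\end{notation}

\begin{dfn}
Let $N$ be a $\nabla$-module of rank $2$ over $K[[Z]]_0$. A \emph{solution} of $N$ is a $K[[Z]]_0$-linear map $h:N\to K[[Z]]$ such that $h(\nabla e)=h(e)'$ for all $e\in N$. The solutions whose values are of log-growth $\lambda$ form a $K$-vector space $\Sol_{\lambda}(N)$. If this space has dimension $2$ for some $\lambda$, the \emph{log-growth Newton polygon} of $N$ is the convex polygon over $[0,2]$ with right endpoint $(2,0)$ and slopes
\[
\lambda_i=\inf\{\lambda\ge 0;\ \dim_K\Sol_{\lambda}(N)\ge i\}\qquad(i=1,2).
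\]
For $M$ over $\Q_p[[X]]_0$, the \emph{special} polygon $\NP_{\log,\bar 0}(M)$ is that of $M$, and the \emph{generic} polygon $\NP_{\log,\bar t}(M_{\bar t})$ is that of $M_{\bar t}$. We write $P_{\lambda}$ for the polygon with slopes $0$ and $\lambda$, which joins $(0,-\lambda)$, $(1,-\lambda)$ and $(2,0)$.
\end{dfn}

\begin{thm}[Ohkubo \cite{Ohk}]\label{thm:main}
For all real numbers $0\le\sigma'<\sigma<1$, some $\nabla$-module $M$ of rank $2$ over $\Q_p[[X]]_0$ satisfies
\[
\NP_{\log,\bar 0}(M)=P_{1-\sigma}\quad\text{and}\quad\NP_{\log,\bar t}(M_{\bar t})=P_{1-\sigma'}.
\]
Its special left endpoint $(0,\sigma-1)$ thus lies strictly above its generic left endpoint $(0,\sigma'-1)$.
\end{thm}

Set $\alpha:=1-\sigma$ and $\beta:=1-\sigma'$, so that $0<\alpha<\beta\le 1$. For $n\ge 1$, let $c_n$ be the unique element of $p^{\Z}$ such that
\begin{equation}\label{eq:c}
p^{-1}w_n<|c_n|\le w_n,\qquad\text{where }w_n:=\min\{n^{\alpha},|n|^{-\beta}\},
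\end{equation}
and set
\[
y_s:=\sum_{n\ge 1}c_nX^n,\qquad f:=y_s'.
\]
Since $|nc_n|\le|n|^{1-\beta}\le 1$, the series $f$ lies in $\Z_p[[X]]$. Let $M$ be the $\nabla$-module over $\Q_p[[X]]_0$ with basis $e_1,e_2$ and
\[
\nabla e_1=0,\qquad\nabla e_2=fe_1.
\]
The primitive of $\tau(f)$ without constant term is
\begin{equation}\label{eq:b}
y_g:=\sum_{m\ge 1}b_m(X-t)^m,\qquad b_m:=\frac{f^{(m-1)}(t)}{m!}=\sum_{n\ge m}\binom nm c_nt^{n-m}\in\E.
\end{equation}
The solutions of $M$ are the maps $(e_1,e_2)\mapsto(u,uy_s+v)$ with $u,v\in\Q_p$. For $\lambda\ge 0$, the space $\Sol_{\lambda}(M)$ therefore has dimension $2$ if $y_s$ is of log-growth $\lambda$, and dimension $1$ otherwise. The same holds for $M_{\bar t}$, with $y_g$ and $\E$ in place of $y_s$ and $\Q_p$. So Theorem~\ref{thm:main} follows once we show that $y_s$ and $y_g$ are exactly of log-growth $\alpha$ and $\beta$, respectively.

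\subsection{The log-growth of $y_s$}

By (\ref{eq:c}), we have $|c_n|\le n^{\alpha}$ for all $n$. If $n$ is a power of $p$, then $|n|^{-\beta}=n^{\beta}\ge n^{\alpha}$, so $|c_n|>p^{-1}n^{\alpha}$. Hence $y_s$ is exactly of log-growth $\alpha$.

\subsection{The log-growth of $y_g$}

At the generic point, only the second term of the minimum in (\ref{eq:c}) survives.

\begin{lem}\label{lem:b}
For every $m\ge 1$, we have $p^{-1}|m|^{-\beta}<|b_m|\le|m|^{-\beta}$.
\end{lem}

\begin{proof}
By (\ref{eq:b}), $|b_m|=\sup_{n\ge m}|\binom nm c_n|$. Binomial coefficients are integers, and $x\le x^{\beta}$ for $0\le x\le 1$. Thus, for all $n\ge m$,
\[
\left|\binom nm c_n\right|\le\left|\binom nm\right|^{\beta}|n|^{-\beta}=\left|\binom{n-1}{m-1}\right|^{\beta}|m|^{-\beta}\le|m|^{-\beta}.
\]

For the lower bound, take $n=m+p^k$ and let $k\to\infty$. In $\Q_p$ we have $n\to m$, and so $\binom nm\to\binom mm=1$, because $\binom nm$ is a polynomial in $n$. In $\R$ we have $n^{\alpha}\to\infty$. For large $k$ it follows that $|\binom nm|=1$ and $w_n=|n|^{-\beta}=|m|^{-\beta}$, whence $|b_m|\ge|c_n|>p^{-1}|m|^{-\beta}$.
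\end{proof}

By Lemma~\ref{lem:b} and (\ref{eq:n}), we have $|b_m|\le m^{\beta}$ for all $m$, and $|b_m|>p^{-1}m^{\beta}$ if $m$ is a power of $p$. Hence $y_g$ is exactly of log-growth $\beta$, and Theorem~\ref{thm:main} is proved.\qed

\begin{rem}
The argument applies unchanged when $0<\alpha=\beta\le 1$. It also covers $\alpha=0\le\beta\le 1$ if $n^{\alpha}$ is replaced by $1+\log n$ in (\ref{eq:c}). Indeed, Lemma~\ref{lem:b} only needs this term to tend to infinity, and $y_s$ is then of log-growth $\lambda$ for every $\lambda>0$, so the special polygon is $P_0$. Thus $(P_{\alpha},P_{\beta})$ occurs as a pair of special and generic polygons whenever $0\le\alpha\le\beta\le 1$. These inequalities are also necessary, by the theorems of Andr\'e and Dwork recalled in the introduction.
\end{rem}

\end{document}
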